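\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\title[The genus-19 fibration on the BMY line]
{A short route to a genus-19 Lefschetz fibration on the BMY line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baykur, Stipsicz and Szab\'o used extensive machine calculations to
construct a genus-19 Lefschetz fibration over the torus with three nodes
and total space $s$-cobordant to the Cartwright--Steger surface. We deduce
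all but one of the assertions of their theorem, by hand, from published
facts about that surface. The exception, which we do not prove, is that
the vanishing cycles meet pairwise once. A single identity in the
Cartwright--Steger lattice gives both the real structure and the
fundamental group of the real quotient. The handle monodromies are
pseudo-Anosov by a general theorem on aspherical Lefschetz fibrations,
which also settles a conjecture of these authors for simple loops.
\end{abstract}
\maketitle

\section{Introduction}

The Cartwright--Steger surface $X$ is a compact ball quotient with
$\eu(X)=3\sigma(X)=3$ and $b_1(X)=2$. Taking its Albanese map as a model,
Baykur, Stipsicz and Szab\'o \cite[Theorem~A]{BSS} built a symplectic
Lefschetz fibration on the Bogomolov--Miyaoka--Yau (BMY) line from an
explicit relation in $\Mod(\Sigma_{19})$. They verify the relation on the
$38$ generators of the fiber group, and then recover the topology of the
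total space by computer. Here we work on $X$ itself, so that no relation
has to be verified and no group has to be recognized.

\begin{thma}\label{thm:A}
The Albanese map $\pi\colon X\to E$ of the Cartwright--Steger surface is
a genus-19 Lefschetz fibration over the torus with three nodal fibers.
There exist $P,Q,R\in\Mod(\Sigma_{19})$, each of order $3$, a
nonseparating curve $c$ and an orientation-reversing involution $C$
satisfying
\begin{equation}\label{eq:periodic}
 PQR\,t_c=1,\qquad CPC=R^{-1},\qquad CQC=Q^{-1},\qquad C(c)=c,
\end{equation}
for which $\pi$ has the monodromy factorization
\begin{equation}\label{eq:torus}
 t_c\,t_{P(c)}\,t_{P^2(c)}\,[A,B]=1,\qquad A=QR^{-1},\quad B=R^{-1}Q.
\end{equation}
The maps $A$ and $B$ are conjugate and pseudo-Anosov. We have
$P=U^{-26}$ and $R=V^{-26}$ for the products $U,V$ of the positive twists
along two $38$--chains that $C$ interchanges.

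The manifold $X$ is minimal and symplectic, with $(\eu,\sigma)=(3,1)$ and
$H_1(X;\Z)=\Z^2$. The fibration has a real involution $\tau$ with
\[
 \Fix(\tau)\cong\#3\RP,\qquad X/\tau\approx\CP\#(S^1\times S^3).
\]
\end{thma}

\noindent\textbf{This falls short of \cite[Theorem~A]{BSS} by one clause.}
That theorem also says that $c,P(c),P^2(c)$ meet pairwise once, and we do
not prove this. Every other assertion of it is contained in
Theorem~\ref{thm:A}. The $s$-cobordism to the Cartwright--Steger surface
is now a product. We give no coordinates for $P,Q,R$, and we do not claim
that $\pi$ is isomorphic to the fibration of \cite{BSS}.

The pseudo-Anosov assertion is a case of our second theorem.

\begin{thma}\label{thm:B}
Let $f\colon W\to\mathcal B$ be a Lefschetz fibration with closed
connected fibers of genus at least $2$ over a closed surface of positive
genus. Suppose that $W$ is aspherical and that $\pi_1(W)$ contains no
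$\Z^2$. If a simple closed curve $\gamma$ avoids the critical values and
is not nullhomotopic in $\mathcal B$, then the monodromy along $\gamma$ is
pseudo-Anosov.
\end{thma}

Compact ball quotients satisfy both hypotheses, the second by
Preissmann's theorem. So Theorem~\ref{thm:B} proves
\cite[Conjecture~5.5]{BSS} for simple loops, and it covers all handle
monodromies of the genus-4 family in \cite[Theorem~B]{BSS}. In genus $19$
it replaces the calculation of characteristic polynomials of degrees $38$
and $36$.

Our inputs on $X$ are due to Cartwright--Steger \cite{CS},
Cartwright--Koziarz--Yeung \cite{CKY} and Rito \cite{Rito}, and are listed
in Theorem~\ref{thm:input}. Their authors used computers; everything after
that point is done by hand. Stability of $\pi$ was also proved by
Koziarz--Yeung \cite{KY}.

Several steps below are known, and we reprove them for completeness.
Akhmedov and Yeung \cite{AY} derived the relation $PQR\,t_c=1$ and the
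rotation data for $\pi$ from the quotient of the base. The words $A,B$ and
the passage to chains by Nielsen's theorem come from \cite{BSS}. A real
structure on $X$ was discovered by Borisov and Yeung \cite{BY}. Stipsicz
and Szab\'o \cite{SS} described it by matrices and determined
$\Fix(\tau)$ and $X/\tau$, computing $\pi_1(X/\tau)$ with GAP. We follow
their outline, with Lemmas~\ref{lem:identity} and~\ref{lem:cyclic} in
place of their calculations. In the proof of Theorem~\ref{thm:B}, the step
producing a $\Z^2$ is that of \cite[Proposition~5.3]{BSS}. Building a
covering space from a fiber and Lefschetz handles is an idea used by
Kapovich \cite{Kap}, Dimca--Papadima--Suciu \cite{DPS} and Nicol\'as--Py
\cite{NP} to study finiteness properties. What we add is the two lemmas
just named and the use of these handles to exclude invariant curves.

\smallskip
\noindent\emph{Conventions.}
Dehn twists are right-handed, $[A,B]=ABA^{-1}B^{-1}$, and
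$\omega=e^{2\pi i/3}$. Maps and loops are both composed from right to
left, which makes monodromy a homomorphism. The symbols $\cong$ and
$\approx$ between manifolds mean diffeomorphic and homeomorphic.

\section{The genus-19 fibration}\label{sec:fibration}

After recalling the facts we need, we construct $\tau$ and read off
\eqref{eq:periodic} and \eqref{eq:torus} from the symmetries of the base.

\subsection{The Cartwright--Steger surface}
Let $\B$ be the unit ball in $\mathbb C^2$.

\begin{theorem}[{\cite[Main Theorem and Section~1]{CKY}}, \cite{CS,Rito}]
\label{thm:input}
There is a cocompact lattice $\bar\Gamma<\mathrm{PU}(2,1)$ with generators
$u,v,b$ and defining relations
\[
 u^3=v^4=b^3=1,\quad (uv)^2=(vu)^2,\quad vb=bv,\quad
 (buv)^3=(buvu)^2v=1,
\]
in which $j=(uv)^2$ acts on $\B$ as multiplication by $e^{\pi i/6}$, and
the following hold.
\begin{enumerate}
\item The subgroup $\Pi$ generated by
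\[
 a_1=vuv^{-1}j^4buvj^2,\quad a_2=v^2ubuv^{-1}uv^2j,\quad
 a_3=u^{-1}v^2uj^9bv^{-1}uv^{-1}j^8
\]
is torsion-free of finite index, and $X=\Pi\backslash\B$ has
$(\eu,\sigma)=(3,1)$. Moreover $H_1(X;\Z)=\Z^2$, with $[a_1]=(1,3)$,
$[a_2]=(-2,1)$, $[a_3]=(-1,-1)$.
\item The element $s=j^4$ normalizes $\Pi$ and acts on $H_1(X;\Z)$ by
$(m,n)\mapsto(n,-m-n)$. With $w=a_1^{-1}a_2a_1$,
\begin{equation}\label{eq:s}
 sa_2s^{-1}=a_3^{-1},\qquad sa_3s^{-1}=w^{-1}a_2^2w^{-1}a_3^{-1}w.
\end{equation}
\item The Albanese map $\pi\colon X\to E$ has reduced fibers, and its
general fiber has genus $19$. The automorphism $s$ has three fixed points
on $E$, and three fixed points on $X$ over each of them. These have type
$\frac13(1,1)$ over one point and type $\frac13(1,2)$ over the other two.
\item The three $s$-invariant fibers are smooth.
\end{enumerate}
\end{theorem}

\subsection{The real structure}
The element $j$ has order $12$ and commutes with $u$ and $v$. From its
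definition and $u^3=1$ we get
\begin{equation}\label{eq:K}
 uvu=jv^{-1},\qquad vuv=ju^{-1},\qquad u^{-1}vu=juv^{-1}.
\end{equation}
Since $v$ commutes with $b$ and $j$, the relation $(buvu)^2v=1$ says that
$bjbj=v$. Given this, substituting $bj=vj^{-1}b^{-1}$ yields
\[
 (buv)^3=bu\cdot bj\cdot u^{-1}buv=v^{-1}\,b(ubu)^{-1}bu\,v .
\]
The last two defining relations can therefore be replaced by
\begin{equation}\label{eq:b}
 bjbj=v,\qquad bub=ubu.
\end{equation}

The substitution $\iota\colon(u,v,b)\mapsto(u^{-1},v^{-1},b^{-1})$ sends
$j$ to $j^{-1}$. It respects the new presentation, because
$jbjb=j(bjbj)j^{-1}=v$. So it is an involution of $\bar\Gamma$. As
$\iota(j^7u)=(j^7u)^{-1}$, the formula
\[
 \varrho(g)=j^7u\,\iota(g)\,u^{-1}j^{-7}
\]
defines another involution, and $\varrho(j)=j^{-1}$.

\begin{lemma}\label{lem:identity}
We have $\varrho(a_1)=a_2a_1$. Hence $\varrho(a_2)=a_2^{-1}$ and
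$\varrho(\Pi)=\Pi$.
\end{lemma}

\begin{proof}
By \eqref{eq:K}, $uv^{-1}$ is $j^{-1}$ times a conjugate of $v$, so
$(uv^{-1})^4=j^{-4}$. The word between the two letters $b$ in $a_2a_1$ is
therefore $j^5(uv^{-1})^3=jvu^{-1}=v^2uv$. Using \eqref{eq:b},
\[
 a_2a_1=v^2uv^2\cdot bub\cdot vuvj^2=(v^2u)^2\,b\,j^3 .
\]
On the other hand, $(uvu)^{-1}=vj^{-1}$ and $b^{-1}v=jbj$ give
\[
 \varrho(a_1)=j^3uv^{-1}u^{-1}v\cdot b^{-1}\cdot(uvu)^{-1}j^{-9}
 =j^4uv^{-1}u^{-1}v\,b\,j^3 .
\]
The two prefixes agree, since by \eqref{eq:K}
\begin{align*}
 (v^2u)^2&=v(vuv)vu=jv(u^{-1}vu)=j^2vuv^{-1},\\
 j^4uv^{-1}u^{-1}v&=j^4u(vuv)^{-1}v^2=j^3u^{-1}v^2=j^2vuv^{-1}.
\end{align*}
Applying $\varrho$ to $\varrho(a_1)=a_2a_1$ gives
$a_1=\varrho(a_2)a_2a_1$, so $\varrho(a_2)=a_2^{-1}$. Finally,
\eqref{eq:s} gives $\varrho(a_3)=s^{-1}a_2s\in\Pi$.
\end{proof}

By Mostow rigidity, $\varrho$ is conjugation by a unique isometry
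$\tilde\tau$ of $\B$, and uniqueness gives $\tilde\tau^2=1$. This isometry
fixes the origin, which is the only fixed point of $j$. It does not
commute with the scalar $j$, so it is antiholomorphic. By
Lemma~\ref{lem:identity} it descends to an antiholomorphic involution
$\tau$ of $X$ with $\tau s\tau=s^{-1}$.

Normalize $\pi$ so that the image of $0\in\B$, a fixed point of type
$\frac13(1,1)$, lies over the origin of
$E=H_1(X;\mathbb R)/H_1(X;\Z)$. Then $s$ and $\tau$ act linearly on $E$,
and $\pi$ is equivariant. The nonzero fixed points of $s$ on $E$ are
$\pm\frac13[a_2]$. Since $\varrho(a_2)=a_2^{-1}$, \emph{they are
interchanged by $\tau$.}

\subsection{The periodic monodromy}

\begin{lemma}\label{lem:nodes}
The map $\pi$ has three critical points. They are nondegenerate, lie in
distinct fibers and form one $s$-orbit. Their vanishing cycles are
nonseparating.
\end{lemma}

\begin{proof}
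The fibers are reduced and the base is a torus, so the critical points are
isolated and their Milnor numbers add up to $\eu(X)=3$. By
Theorem~\ref{thm:input}(4), $s$ permutes the singular fibers freely. Hence
there are three of them, each with a single node. If the nodes were
separating, one component from each of these fibers would give three
disjoint curves of square $-1$. But $b_2(X)=5$ and $\sigma(X)=1$, so
$b_2^-(X)=2$.
\end{proof}

\begin{proposition}\label{prop:periodic}
There are $P,Q,R$ of order $3$ and $c,C$ as in \eqref{eq:periodic}. The
class $R$ has a periodic representative with three fixed points and
rotation angle $2\pi/3$ at each.
\end{proposition}

\begin{proof}
On the sphere $S=E/\langle s\rangle$, mark the image $z_q$ of the origin,
the other two branch values $z_p,z_r$, and the common image $z_d$ of the
critical values. The involution $\tau$ induces a reflection of $S$. Its
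fixed circle contains $z_q$ and $z_d$, and it interchanges $z_p$ and
$z_r$. Choose an unmarked base point on this circle. One of its three
preimages in $E$ is fixed by $\tau$. Let $\Sigma$ be the fiber over that
point and put $C=\tau|_\Sigma$.

Join the base point to $z_q$ and $z_d$ along the circle, leaving in
opposite directions. Join it to $z_p$ and $z_r$ by mirror-image arcs in
the two hemispheres. After exchanging the names $z_p,z_r$ if necessary,
the corresponding positive meridians satisfy $pqrd=1$. The reflection
sends $p,q,r,d$ to $r^{-1},q^{-1},p^{-1},d^{-1}$.

Away from the marked points, $X/\langle s\rangle\to S$ is a
$\Sigma$-bundle. Let $P,Q,R,t_c$ be its monodromies along $p,q,r,d$. Then
$PQR\,t_c=1$. Since $\tau$ acts on the bundle, conjugation by $C$ sends
$P,Q,t_c$ to $R^{-1},Q^{-1},t_c^{-1}$. The last equality means that $C(c)$
is isotopic to $c$. Taking $c$ geodesic in the hyperbolic metric of
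$\Sigma$ gives $C(c)=c$.

Over a small invariant disk around a fixed point in $E$, the fibration is
equivariantly a product. Let $s'\in\{s,s^{-1}\}$ rotate this disk by
$2\pi/3$. The monodromy of the quotient bundle is then the restriction of
$(s')^{-1}$ to the invariant fiber. So $P,Q,R$ have order $3$. At a fixed
point over $z_r$, the eigenvalues of $s'$ are $\omega$ and $\omega^{-1}$,
and $\omega$ belongs to the base direction. Thus $(s')^{-1}$ acts on the
tangent line of the fiber by $\omega$.
\end{proof}

\subsection{The factorization over the torus}

\begin{proposition}\label{prop:torus}
The monodromy factorization of $\pi$ is \eqref{eq:torus}, with $A,B$ the
monodromies along standard handle generators.
\end{proposition}

\begin{proof}
The cover $E\to S$ corresponds to a character with values in $\Z_3$ that
kills $d$. Its values on $p,q,r$ are nonzero and add up to zero, so they
are equal. Cut $S$ into a disk containing $z_d,z_p$, with boundary $dp$,
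and a disk containing $z_q,z_r$, with boundary $qr$.

The first disk is covered by a disk containing the three critical values.
Their meridians are $d$, $pdp^{-1}$, $p^2dp^{-2}$, with product $(dp)^3$.

The second disk is covered by a one-holed torus, whose fundamental group
is the kernel of the character on $\langle q,r\mid q^3,r^3\rangle$. This
kernel is free on $qr^{-1}$ and $r^{-1}q$, and
\[
 [qr^{-1},r^{-1}q]=qr^{-2}qrq^{-2}r=(qr)^3
\]
is the boundary loop. A basis of the group of a one-holed torus whose
commutator is the boundary loop is a standard pair of handle generators,
by the Dehn--Nielsen--Baer theorem \cite[Chapter~8]{FM}. The relation
$(dp)^3(qr)^3=1$ now gives \eqref{eq:torus}.
\end{proof}

\subsection{The chain form}

\begin{proposition}\label{prop:chain}
There are two $38$--chains, interchanged by $C$, whose twist products
$U,V$ satisfy $P=U^{-26}$ and $R=V^{-26}$.
\end{proposition}

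\begin{proof}
The monodromy of the singularity $y^2+x^{39}$ is the product of the
positive twists along a $38$--chain \cite[Section~2.9]{AGV}. On the closed
genus-19 curve $y^2+x^{39}=1$, weighted homogeneity represents it by
$h(x,y)=(e^{2\pi i/39}x,-y)$. The map $h^{-26}(x,y)=(\omega x,y)$ has the
three fixed points $(0,\pm1)$ and $\infty$. In the local coordinates $x$
and $x^{19}/y$, it multiplies by $\omega$ at each of them.

Two maps of order $3$ on a closed oriented surface, with equally many
fixed points and the same rotation angles, are conjugate by an
orientation-preserving homeomorphism \cite{Ni}. So
Proposition~\ref{prop:periodic} gives a chain $\beta_1,\dots,\beta_{38}$
on $\Sigma$ with $R=V^{-26}$, where $V=t_{\beta_1}\cdots t_{\beta_{38}}$.
The twist product of the chain $C(\beta_{38}),\dots,C(\beta_1)$ is
$U=CV^{-1}C$, and $U^{-26}=CR^{-1}C=P$.
\end{proof}

\section{The real quotient}\label{sec:real}

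The quotient $Y=X/\tau$ is a closed oriented smooth $4$--manifold, and
$X\to Y$ is a double cover branched along $\Fix(\tau)$.

\begin{lemma}\label{lem:cyclic}
$\pi_1(Y)\cong\Z$.
\end{lemma}

\begin{proof}
By Armstrong's theorem \cite{Arm}, $\pi_1(Y)$ is the quotient of
$\Pi\rtimes\langle\tilde\tau\rangle$ by the subgroup generated by the
elements with a fixed point in $\B$. Since $\tilde\tau$ is such an
element, $\pi_1(Y)$ is a quotient of
\[
 G=\Pi/\langle\!\langle\, g^{-1}\varrho(g):g\in\Pi\,\rangle\!\rangle .
\]

Put $x_i=s^ia_2s^{-i}$ for $i\in\Z_3$, and put $y=sa_1s^{-1}$ and
$z=y^{-1}x_1y$. By \eqref{eq:s} we have $a_3=x_1^{-1}$, so
$\Pi=s\Pi s^{-1}$ is generated by $y,x_1,x_2$. Conjugating the second
relation of \eqref{eq:s} by $s$ gives
\begin{equation}\label{eq:relation}
 x_0^{-1}=z^{-1}\,(x_1^2z^{-1}x_2)\,z\qquad\text{in }\Pi.
\end{equation}
Lemma~\ref{lem:identity} gives $\varrho(a_1)=x_0a_1$ and
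$\varrho(x_1)=x_2^{-1}$. Thus $x_0=1$ and $x_2=x_1^{-1}$ in $G$, and
\eqref{eq:relation} becomes $z=x_1$. This says that the two remaining
generators $y$ and $x_1$ commute.

So $G$ is abelian, and hence a quotient of
$H_1(X;\Z)/\langle[a_2]\rangle\cong\Z$. The nonzero class $2[a_1]+[a_2]$
is $\tau$-invariant, so $b_1(Y)>0$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:real}
$\Fix(\tau)\cong\#3\RP$ and $Y\approx\CP\#(S^1\times S^3)$.
\end{proposition}

\begin{proof}
As $\tau s\tau=s^{-1}$, exactly one of the three nodes is fixed by $\tau$.
The tangent space of $X$ at a real point is the complexification of the
tangent space of $\Fix(\tau)$. So $\pi$ restricts to a circle-valued Morse
function on $\Fix(\tau)$ with one critical point, and
$\eu(\Fix(\tau))=\pm1$. Each component of $\Fix(\tau)$ is totally geodesic
in a negatively curved manifold, and so has negative Euler characteristic.
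Hence $\Fix(\tau)$ is connected with Euler characteristic $-1$, that is,
it is $\#3\RP$.

It follows that $\eu(Y)=(3-1)/2=1$, and $b_2(Y)=1$ by
Lemma~\ref{lem:cyclic}. Since $b_2^+(X)=3$, there is a nonzero holomorphic
$2$--form $\eta$ on $X$. The invariant class $\eta+\tau^*\eta$, rescaled
so that $\tau^*\eta=\bar\eta$, is real and has positive square. So the
intersection form of $Y$ is $\langle1\rangle$.

For a closed oriented $4$--manifold with fundamental group $\Z$, the
module $\pi_2$ is free over $\Z[t^{\pm1}]$. It carries a nonsingular
Hermitian form that specializes to the intersection form at $t=1$. This
form and the Kirby--Siebenmann invariant determine the manifold up to
homeomorphism \cite[Theorem~10.7A]{FQ}, \cite{SW}. For $Y$ the form has
rank one, so it is a self-conjugate unit $\pm1$, and the sign is positive.
As $Y$ is smooth, it has the same invariants as $\CP\#(S^1\times S^3)$.
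\end{proof}

\section{Handle monodromies}\label{sec:handles}

A curve preserved by the monodromy would give either a $\Z^2$ in
$\pi_1(W)$ or an invariant subgroup of finite rank in the homology of a
covering of the fiber. We show that this homology is a free module, which
has no such subgroup.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $F$ be a fiber over a point of $\gamma$, let $\phi$ be the monodromy,
and let $M=f^{-1}(\gamma)$ be its mapping torus. The cover of $\mathcal B$
corresponding to $\langle\gamma\rangle$ is an open annulus. Since $\gamma$
is simple, it lifts to a core circle. Pulling $f$ back to the annulus
gives a covering space $W_\gamma$ of $W$ that contains $M$. Put
$H=\pi_1(W_\gamma)\le\pi_1(W)$.

The manifold $W_\gamma$ is built from $M\times[-1,1]$ by attaching one
$2$--handle for each of its critical points \cite[Section~8.2]{GS}. In
particular $\pi_1(M)\to H$ is onto, so the preimage $\widetilde M$ of $M$
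in the universal cover $\widetilde W$ of $W_\gamma$ is connected. As
$\widetilde W$ is contractible,
\begin{equation}\label{eq:free}
 H_1(\widetilde M;\Z)\cong H_2(\widetilde W,\widetilde M;\Z)
 \quad\text{is a free $\Z H$--module},
\end{equation}
with one generator for each handle. Because $\gamma$ has infinite order
in $\pi_1(\mathcal B)$, the kernel of $\pi_1(M)\to H$ lies in $\pi_1(F)$.
Thus $\widetilde M\cong\widetilde F\times\mathbb R$, where $\widetilde F$
is the connected cover of $F$ corresponding to this kernel.

Suppose that $\phi$ is not pseudo-Anosov. By the Nielsen--Thurston
classification, some power $\phi^m$ with $m>0$ is isotopic to a
diffeomorphism $\psi$ that is the identity near an essential simple closed
curve $a$. Place the base point on $a$. There is an element
$t\in\pi_1(M)$, lying over $\gamma^{\pm m}$, that acts on $\pi_1(F)$ by
conjugation as $\psi_*$. It commutes with $a$, and its image in
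$\pi_1(\mathcal B)$ has infinite order. The group $\pi_1(W)$ is
torsion-free because $W$ is aspherical. So if $a$ were nontrivial in
$\pi_1(W)$, then $a$ and $t$ would generate a $\Z^2$.

Hence $a$ lifts to a simple closed curve $\tilde a\subset\widetilde F$
through the base point. The based lift $\tilde\psi$ of $\psi$ is the
identity near $\tilde a$, and it acts as $t$ on
$H_1(\widetilde F;\Z)=H_1(\widetilde M;\Z)$. If $[\tilde a]\ne0$, let $L$
be the subgroup generated by this class. If $[\tilde a]=0$, then
$\tilde a$ bounds a compact subsurface $T\subset\widetilde F$. It is
preserved by $\tilde\psi$, and it has positive genus since $a$ is
essential. In this case let $L$ be the image of $H_1(T;\Z)$, which
contains two classes with intersection number one.

In either case $L$ is a nonzero, finitely generated, $t$-invariant
subgroup of $H_1(\widetilde M;\Z)$. But $t$ has infinite order in $H$, so
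by \eqref{eq:free} the module $H_1(\widetilde M;\Z)$ is free over
$\Z[t^{\pm1}]$. The translates $t^n\xi$ of any nonzero $\xi\in L$ are then
linearly independent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The fibration, the relations and the chains are given by
Lemma~\ref{lem:nodes} and
Propositions~\ref{prop:periodic}--\ref{prop:chain}. We have $B=Q^{-1}AQ$.
Standard handle generators are essential simple closed curves, so $A$ and
$B$ are pseudo-Anosov by Theorem~\ref{thm:B}. The surface $X$ is K\"ahler,
it is minimal because $\pi_2(X)=0$, and its invariants are listed in
Theorem~\ref{thm:input}. The statements about $\tau$ are
Proposition~\ref{prop:real}.
\end{proof}

Since $P$ permutes the three vanishing cycles, the clause of
\cite[Theorem~A]{BSS} that we have not proved amounts to the single
equality $i(c,P(c))=1$ for the geometric intersection number. The
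arguments above do not determine this number.

\end{document}
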